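\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quasineutral Euler limit of the ionic Vlasov--Poisson--Boltzmann system]{Quasineutral Euler limit of the ionic Vlasov--Poisson--Boltzmann system with independent Knudsen number and Debye length}
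\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ionic Vlasov--Poisson--Boltzmann system contains two small parameters, the Knudsen number $\e$ and the Debye length $\lambda$. For every cutoff potential $-3<\gamma\le1$, we prove that its solutions on $\mathbb T^3$ converge to any given smooth solution of the quasineutral compressible Euler system, at the rate $\e+\lambda^2$ outside an initial layer. The initial datum may be taken in a fixed neighborhood of the corresponding local Maxwellian. No relation between $\e$ and $\lambda$ is assumed, so the result covers the physical ordering $\lambda\ll\e$ and the singular model $\lambda=0$. We also justify the quasineutral limit at the rate $\lambda^2$, uniformly in $\e$. The proof couples a weighted energy estimate for the remainder of a truncated Hilbert expansion with an $H^{1/2}_x$ estimate that comes from velocity averaging and Penrose stability.
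\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Setup and Main Results}
Consider ions that collide with one another and move through thermalized electrons. Their distribution $F(t,x,v)\ge0$, with $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$, obeys the \emph{ionic Vlasov--Poisson--Boltzmann system}
\begin{equation}\label{vpb}
\partial_tF+v\cdot\nabla_xF-\nabla\phi\cdot\nabla_vF=\frac1\e Q(F,F),\qquad
e^\phi-\lambda^2\Delta\phi=\int F\dd v .
\end{equation}
Here $\e$ is the Knudsen number and $\lambda$ is the scaled Debye length. We use the symmetric form of the collision operator,
\[
Q(g_1,g_2)=\frac12\int_{\mathbb R^3\times\mathbb S^2}|v-v_*|^\gamma\, b_0\Big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\Big)
\big\{g_{1*}'g_2'+g_1'g_{2*}'-g_{1*}g_2-g_1g_{2*}\big\}\dd v_*\dd\sigma ,
\]
where $v'=v-[(v-v_*)\cdot\sigma]\sigma$ and $v_*'=v+v_*-v'$. Throughout, $-3<\gamma\le1$, and $b_0$ is even with $0<b_0(z)\le C|z|$ for $z\neq0$.

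For $U=(\rho,u,\theta)$ put $M_U=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$. When $\e\to0$ with $\lambda$ fixed, $F$ formally tends to $M^\lambda:=M_{U^\lambda}$, where $(U^\lambda,\Phi^\lambda)$ solves the Euler--Poisson system
\begin{equation}\label{ep}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\rho^{-1}\nabla(\rho\theta)+\nabla\Phi=0,\\
\partial_t\theta+u\cdot\nabla\theta+\tfrac23\theta\dv u=0,\qquad e^\Phi-\lambda^2\Delta\Phi=\rho .
\end{gathered}
\end{equation}
At $\lambda=0$ this is the \emph{quasineutral Euler system}, with $\Phi=\log\rho$ and total pressure $\rho(\theta+1)$. If instead $\lambda\to0$ with $\e$ fixed, one arrives at
\begin{equation}\label{vb}
\partial_tF+v\cdot\nabla_xF-\nabla\Big(\log\int F\dd v\Big)\cdot\nabla_vF=\frac1\e Q(F,F),
\end{equation}
in which the force is one derivative rougher than $F$.

In a weakly coupled plasma the mean free path is much longer than the Debye length. The relevant ordering is therefore $\lambda\ll\e\ll1$, and the passage to the fluid model goes through \eqref{vb}. The derivations of ion fluid models that we know work on the other side: either $\lambda=1$ \cite{LW26,YZW}, or $\lambda$ is a power of $\e$ with $\lambda\ge\e$ \cite{DYY}. In this paper we justify the quasineutral Euler limit with no relation between the two parameters.

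\medskip
Fix a solution $U^0\in C^\infty([0,T]\times\mathbb T^3)$ of \eqref{ep} with $\lambda=0$ and $\rho^0,\theta^0>0$, and set $M^\ini=M^0(0)$. For small $\lambda$, Lemma~\ref{fluid} provides a solution $(U^\lambda,\Phi^\lambda)$ of \eqref{ep} on $[0,T]$ with $U^\lambda(0)=U^0(0)$. Write $M=M^\lambda$, $\Phi=\Phi^\lambda$ and
\[
\cL g=-2Q(M,g),\qquad \cT_0=\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v .
\]
We call $g$ \emph{microscopic} if $\int p_jg\dd v=0$ for $(p_0,\dots,p_4)=(1,v_1,v_2,v_3,|v|^2)$.

Let $F^\ini$ be an initial datum such that $F^\ini-M^\ini$ is microscopic. We use a Hilbert expansion with one corrector and an initial layer:
\begin{equation}\label{exp}
F=M+\e F_1+h^\e+R,\qquad \phi=\Phi+\varphi,\qquad h^\e(t)=h(t/\e).
\end{equation}
The functions $F_1$ and $h$ are the microscopic solutions of
\begin{equation}\label{coef}
\cL F_1=-\cT_0M,\qquad \partial_\tau h=2Q(M^\ini,h)+Q(h,h),\quad h(0)=F^\ini-M^\ini ,
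\end{equation}
constructed in Appendix~A. With $\widetilde R=\e F_1+R$, the remainder satisfies $R(0)=-\e F_1(0)$ and
\begin{equation}\label{rem}
\cT_0R-\nabla\varphi\cdot\nabla_vF+\frac1\e\cL R=S^*+\frac{H^*}{\sqrt\e},\qquad
e^\Phi(e^\varphi-1)-\lambda^2\Delta\varphi=\int R\dd v,
\end{equation}
where
\[
S^*=-\e\cT_0F_1-(v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v)h^\e,\qquad
\sqrt\e\,H^*=2Q(M-M^\ini,h^\e)+Q(2h^\e+\widetilde R,\widetilde R).
\]
To measure the remainder we introduce the weights
\begin{equation}\label{weight}
\omega=e^{-\vartheta(t)|v|^2},\qquad \vartheta(t)=\vartheta_0\Big(1+\frac1{1+t}\Big),\qquad
\vartheta_0=\frac1{16\max\theta^0},\qquad m=M+\e^2\omega .
\end{equation}
With $\partial^\alpha$ denoting derivatives in $(x,v)$, let
\[
\|g\|_s^2=\|g\|_{H^s(1/m)}^2=\sum_{|\alpha|\le s}\iint\frac{|\partial^\alpha g|^2}{m}\dd v\dd x ,
\]
and define $H^s(\cdot)$ likewise for other weights. The space $X^s=H^s(e^{\vartheta_0|v|^2})$ does not depend on $t,\e,\lambda$, and $\|g\|_{X^s}\lesssim\|g\|_s$. A solution of \eqref{vpb} is called \emph{regular} if $F\ge0$, $\sup_t\|F\|_{H^N(1/\omega)}<\infty$ and $\inf_{t,x}\int F\dd v>0$. Here $N\ge18$ is a fixed integer.

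\begin{theorem}[\bf Fluid limit, uniformly in the Debye length]\label{t1}
Let $-3<\gamma\le1$ and let $U^0$ be as above. There are $\delta_0,\e_0,\lambda_0,C>0$ with the following property. Suppose that $F^\ini\ge0$, that $F^\ini-M^\ini$ is microscopic, and that
\begin{equation}\label{data}
\delta:=\|F^\ini-M^\ini\|_{H^{N+21}(1/M^\ini)}\le\delta_0 .
\end{equation}
Then for all $0<\e\le\e_0$ and $0\le\lambda\le\lambda_0$, the system \eqref{vpb} has a unique regular solution $(F^{\e,\lambda},\phi^{\e,\lambda})$ on $[0,T]$ with datum $F^\ini$, and
\begin{equation}\label{main1}
\sup_{0\le t\le T}\Big\{\|F^{\e,\lambda}-M^\lambda-h^\e\|_N+\|\phi^{\e,\lambda}-\Phi^\lambda\|_{H^N}\Big\}\le C\e .
\end{equation}
In particular, for $0\le t\le T$,
\begin{equation}\label{main2}
\|F^{\e,\lambda}(t)-M^0(t)\|_{X^N}+\|\phi^{\e,\lambda}(t)-\log\rho^0(t)\|_{H^N}\le C\big(\e+\lambda^2+\delta\langle t/\e\rangle^{-4}\big).
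\end{equation}
\end{theorem}

\begin{theorem}[\bf Quasineutral limit, uniformly in the Knudsen number]\label{t2}
The constants in Theorem~\ref{t1} can be chosen so that, in addition,
\[
\sup_{0<\e\le\e_0}\ \sup_{0\le t\le T}\|F^{\e,\lambda}(t)-F^{\e,0}(t)\|_{X^0}\le C\lambda^2 .
\]
\end{theorem}

\begin{remark}
The limits $\e\to0$ and $\lambda\to0$ may thus be taken in either order or along any path. For $\lambda=0$, Theorem~\ref{t1} solves the singular equation \eqref{vb} in finite regularity, on a time interval independent of $\e$, and gives its Euler limit.
\end{remark}

\begin{remark}
The closest earlier result is due to Duan, Yang and Yu \cite{DYY}. For the Landau operator in one space dimension, they obtain the quasineutral Euler limit toward a rarefaction wave, globally in time, for well-prepared data and $\lambda=\e^b$ with $\frac35\le b\le1$. Here $\lambda$ is free and the flow is an arbitrary smooth three-dimensional one. There is no restriction on its amplitude, its vorticity, or the ratio $\max\theta^0/\min\theta^0$. The datum is independent of $\e$ and $\lambda$ and need not be a local Maxwellian.
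\end{remark}

\begin{remark}
Some hypothesis on the velocity profile of $F^\ini$ is to be expected. If $\lambda\ll\e$, kinetic instabilities have time to develop before collisions act, and in the collisionless case they destroy the quasineutral limit \cite{HKH,HKN}. Our results concern a fixed interval $[0,T]$ and cutoff kernels. We have not tried to optimize the number of derivatives.
\end{remark}

\subsection{Difficulties and Innovations}
We start from the treatment of the remainder by Ye, Zhou and Wu \cite{YZW}, who consider $\lambda=1$. They carry the weighted energy estimate around the local Maxwellian to the level of derivatives, with dissipation on the differentiated microscopic part. They cancel the leading field term by an energy identity for the Poisson--Boltzmann equation, and they reach all cutoff potentials with a time-dependent Gaussian weight. We use each of these ideas. The elliptic gain of two derivatives, which closes their estimates, is lost as $\lambda\to0$ and must be replaced.

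\subsubsection{\bf Loss of a derivative in the field}
The Poisson energy identity removes $\nabla\varphi\cdot\nabla_vM$ from \eqref{rem} but leaves $\nabla\varphi\cdot\nabla_v(F-M)$. The field energy controls only $\lambda\nabla\varphi$. Estimating $\e\nabla\varphi\cdot\nabla_vF_1$ against the collisional dissipation therefore produces the growth rate $\e^3/\lambda^2$, however long the expansion is.

We split the missing derivative in two halves. One half falls on the potential and the other on a velocity average of the remainder. Both are recovered in $L^2_t$ from velocity averaging and the Penrose stability of Maxwellians (Proposition~\ref{half}). On a time interval $I$, the collision term makes this estimate cost a factor $1+|I|/\e$ times the dissipation. On the other hand, $F-M$ is a small multiple of
\begin{equation}\label{beta}
\beta(t)=\frac{\e}{\e+t}+\sqrt\e .
\end{equation}
We cut $[0,T]$ into intervals $I_j=[t_j,t_{j+1}]$ with $\beta(t_j)|I_j|\lesssim\e$ and $\sum_j\beta(t_j)\lesssim1$. The cost and the smallness then balance (Proposition~\ref{stab}).

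\subsubsection{\bf Large velocities}
The weight $1/M$ symmetrizes the equation, but transporting it creates a factor $|v|^3$. This is usually handled by an $L^\infty$ estimate along characteristics, which cannot use a gain that holds only in $L^2_t$. We work instead with the single weight $1/m$. Its norm is that of the sum of the spaces $L^2(1/M)$ and $L^2(1/\e^2\omega)$, so it may be viewed as a Hilbert space form of Caflisch's decomposition \cite{Caf}. Lemma~\ref{coer} shows that $\cL$ is coercive in this norm, uniformly in $\e$.

\subsubsection{\bf Derivatives of $\cL$}
The commutator $\e^{-1}[\partial,\cL]$ does not vanish on the macroscopic part. In \cite{YZW} the derivatives carry a factor $\sqrt\e$. We need unscaled derivatives, because $R$ is only of size $\e$. We therefore differentiate the macroscopic part through its coefficients alone; see \eqref{Ra}. The commutator then involves only microscopic terms of lower order.

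\subsection{Relevant literature}
Caflisch \cite{Caf} justified the compressible Euler limit of the Boltzmann equation by a truncated Hilbert expansion, and Lachowicz \cite{Lac} added initial layers. With a Debye length of order one, the Euler--Poisson limit was obtained for electrons by Guo and Jang \cite{GJ} and by Li and Wang \cite{LW23}, and for ions in \cite{LW26,YZW}. These works follow small irrotational flows in $\mathbb R^3$ over times that grow as $\e\to0$. Time-dependent velocity weights for the Vlasov--Poisson--Boltzmann system were used earlier by Duan, Yang and Zhao \cite{DYZ}.

At the fluid level, the quasineutral limit for ions goes back to Cordier and Grenier \cite{CG}. Without collisions, Brenier \cite{Bre} treated cold electrons by the modulated energy method, and Han-Kwan \cite{HK} treated cold ions. Han-Kwan and Rousset \cite{HKR} proved the limit for ions with Penrose stable Sobolev data on a short time interval. The operators $K_G$ and the straightening of characteristics in Lemma~\ref{pen} come from their work. Lemma~\ref{avg} follows the commutator approach to averaging lemmas of Jabin, Lin and Tadmor \cite{JLT}; see also Ars\'enio and Lerner \cite{AL}.

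Joint limits for collisional ion models include \cite{DYY} and the KdV limit \cite{DYY2}. Both are one-dimensional and impose two-sided relations between the small parameters. A combined limit for the Vlasov--Poisson--Fokker--Planck system is studied in \cite{LZ}. To our knowledge, the Euler limit of \eqref{vpb} had not been justified for $\lambda\ll\e$, nor had that of \eqref{vb}.

\medskip
\noindent\textbf{Notation.} Constants in $\lesssim$ never depend on $\e,\lambda,\delta$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_0$. The norms $\|\cdot\|_{s,\pm}$ are defined like $\|\cdot\|_s$ with the weight $\jv^{\pm\gamma}/m$, and $\|\cdot\|_\pm=\|\cdot\|_{0,\pm}$. The corresponding $L^2$ norms in $v$ alone are $|\cdot|_m$ and $|\cdot|_\pm$. Unweighted norms carry the name of their space, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_{x,v}$. We set
\[
[f]=\|f\|_{H^{1/2}_xH^{-2}_v},\qquad \|b\|_B=\|b\|_{W^{1,\infty}_xH^2_v}.
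\]
Let $\chi_0,\dots,\chi_4$ be the basis of $\ker\cL=\operatorname{span}\{p_iM\}$ with $\int p_i\chi_j\dd v=\delta_{ij}$. Then
\[
\mathbb Pg=\sum_j\Big(\int p_jg\dd v\Big)\chi_j,\qquad g^\perp=g-\mathbb Pg .
\]
Since $M\le m\lesssim\omega$, we have $|\jv^j\mathbb Pg|_m\lesssim|g|_m$ for every $j$. The values of $Q$ are microscopic, and so are all translates and all $(x,v)$-derivatives of a microscopic function. As $Q$ commutes with translations, $\partial^\alpha$ acts on it by the Leibniz rule.

\medskip
\noindent\textbf{The structure.} Section~2 contains the lemmas on the weight and on the Poisson equation. Sections~3 and~4 give the weighted $L^2_{x,v}$ and the $H^{1/2}_x$ estimates for the linearized remainder equation. The theorems are proved in Section~5. Appendix~A constructs the terms of \eqref{exp}, and Appendix~B collects standard material.

\section{New Lemmas on the Weight and the Poisson Equation}
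Fix a compact convex set $\mathcal U\subset\{\rho>0,\ 0<\theta\le2\max\theta^0\}$ whose interior contains the range of $U^0$. In Sections~2--4, $M=M_U$, where $U$ is any field with values in $\mathcal U$ that lies in a fixed bounded subset of $C([0,T];H^{N+30})\cap C^1([0,T];H^{N+29})$. Since $\vartheta\le1/(4\theta)$,
\begin{equation}\label{Mom}
M\lesssim e^{-c|v|^2}\omega .
\end{equation}
The first three lemmas allow $\e=0$, that is $m=M$, except in \eqref{comp}.

\begin{lemma}\label{wt}
Let $0\le\e\le1$. For every integer $j\ge0$,
\begin{gather}
\|\jv^j\partial^\alpha g\|\lesssim\|g\|_{|\alpha|+j},\label{hardy}\\
\sup_x|g|_m\lesssim\|g\|_4,\qquad
\Big\|\frac{\jv^3g}{\sqrt m}\Big\|_{L^\infty}+\Big\|\frac{\nabla_vg}{\sqrt m}\Big\|_B+\|\jv^2\nabla_vg\|_B\lesssim\|g\|_9 .\label{sob}
\end{gather}
If $\e>0$, $U'$ is another such field, and $q=1+\e^{-1}\|U'-U\|_{L^\infty_x}$, then
\begin{equation}\label{comp}
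M_{U'}\lesssim q^2m,\qquad \|M_{U'}-M\|_s\lesssim q\,\|U'-U\|_{C^s_x}\quad(s\le N+9).
\end{equation}
\end{lemma}

\begin{proof}
Both summands of $m$ are Gaussians, so $v\cdot\nabla_v(1/m)\ge(c|v|^2-C)/m$. Multiply by $\jv^{2j}g^2$ and integrate by parts. This gives
\[
|\jv^{j+1}g|_m\lesssim|\jv^jg|_m+|\jv^j\nabla_vg|_m
\]
for compactly supported $g$, and \eqref{hardy} follows by induction and density.

Each $x$-derivative of $m^{-1/2}$ costs a factor $\jv^2$, and each $v$-derivative a factor $\jv$. By \eqref{hardy}, the norm of $\jv^jg/\sqrt m$ in $H^a_xH^b_v$ is thus bounded by $C\|g\|_{j+2a+b}$ for $a\le3$. Now \eqref{sob} follows from the embedding $H^2\subset L^\infty$ in each variable.

By \eqref{Mom} and the mean value theorem, $\sqrt{M_{U'}}\le\sqrt M+C|U'-U|\sqrt\omega\lesssim q\sqrt m$. The same bound holds along the segment $U_a=U+a(U'-U)$. Hence
\[
|\partial^\alpha\partial_aM_{U_a}|/\sqrt m\lesssim q\,\|U'-U\|_{C^s_x}\jv^{2s+2}\sqrt{M_{U_a}},\qquad|\alpha|\le s,
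\]
and we integrate over $a\in[0,1]$.
\end{proof}

\begin{lemma}\label{bil}
Let $0\le\e\le1$. Then
\begin{equation}\label{Q0}
|Q(g_1,g_2)|_-\lesssim\big\|\jv^3g_1/\sqrt m\big\|_{L^\infty_v}\,|g_2|_+ .
\end{equation}
Consequently $|\cL g|_-\lesssim|g^\perp|_+$, and
\begin{align}
\|Q(g_1,g_2)\|_{s,-}&\lesssim\|g_1\|_{s+9}\|g_2\|_{s,+},&&s\ge0,\label{Q1}\\
\|Q(g_1,g_2)\|_{s,-}&\lesssim\|g_1\|_s\|g_2\|_{s,+}+\|g_2\|_s\|g_1\|_{s,+},&&s\ge18.\label{Q2}
\end{align}
The bounds \eqref{Q0}--\eqref{Q2} hold separately for each of the four terms of $Q$.
\end{lemma}

\begin{proof}
Since $M'M_*'=MM_*$, $\omega'\omega_*'=\omega\omega_*$ and $M\lesssim\omega$,
\[
m'm_*'+mm_*\lesssim MM_*+\e^2\omega\omega_*\lesssim m\,\omega_* .
\]
Put $f_i=g_i/\sqrt m$. Use the Cauchy--Schwarz inequality and, in the gain terms, the change of variables $(v,v_*)\mapsto(v',v_*')$. Each term of $\int Q(g_1,g_2)g_3/m\dd v$ is then bounded by
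\[
C\Big(\iint|v-v_*|^\gamma f_1(v_*)^2f_2(v)^2\Big)^{1/2}\Big(\iint|v-v_*|^\gamma\omega(v_*)f_3(v)^2\Big)^{1/2}.
\]
As $\int|v-v_*|^\gamma\langle v_*\rangle^{-6}\dd v_*\lesssim\jv^\gamma$, duality gives \eqref{Q0}. The other bounds follow from the Leibniz rule and \eqref{sob}. For \eqref{Q2}, the factor with fewer derivatives is placed in $L^\infty$.
\end{proof}

\begin{lemma}\label{coer}
There are $\e_1,c>0$ such that, for $0\le\e\le\e_1$, microscopic $g$ and $H$, and arbitrary $R$,
\begin{equation}\label{co}
\int\frac{g\,\cL g}{m}\dd v\ge c|g|_+^2,\qquad
\Big|\int\frac{H\,\mathbb PR}{m}\dd v\Big|\lesssim\e\,|H|_-|R|_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=g/\sqrt m$ and $W=\sqrt{M/m}=(1+\e^2\omega/M)^{-1/2}$. With the operator $L$ and the kernel $k$ of Lemma~\ref{grad},
\begin{equation}\label{co1}
\int\frac{g\,\cL g}{m}\dd v=\int f\,Lf\dd v-\iint k(v,w)\Big(\frac{W(v)}{W(w)}-1\Big)f(v)f(w)\dd w\dd v .
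\end{equation}
Since $g$ is microscopic, $\int p_j\sqrt Mf=\int p_j(\sqrt M-\sqrt m)f$, and $|\sqrt m-\sqrt M|\le\e\sqrt\omega$. By \eqref{gap}, the first term on the right of \eqref{co1} is at least $(c-C\e^2)|g|_+^2$.

Next, $\log(\omega/M)$ equals $(\frac1{2\theta}-\vartheta)|v|^2$ plus an affine function of $v$. Therefore, for every $\e$,
\[
\frac{W(v)}{W(w)}\le\exp\Big\{\frac{1-2\vartheta\theta}{4\theta}\big||v|^2-|w|^2\big|+C|v-w|\Big\}.
\]
Apply \eqref{ker} with $a=1-2\vartheta_0\min_{\mathcal U}\theta$. With $J(z)=|z|^{(\gamma-3)/2}e^{-c|z|^2}\in L^1(\mathbb R^3)$, we get
\[
\jv^{-\gamma/2}|k(v,w)|\Big|\frac{W(v)}{W(w)}-1\Big|\langle w\rangle^{-\gamma/2}\lesssim\frac{J(v-w)}{1+|v|+|w|}.
\]
On $\{|v|+|w|\le\ell\}$ the left side is also at most $C_\ell\,\e^2J(v-w)$. By Young's inequality, the last term of \eqref{co1} is bounded by $(C/\ell+C_\ell\e^2)|g|_+^2$. Taking $\ell$ large and then $\e_1$ small proves the first inequality.

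For the second, $\mathbb PR/M$ is a collision invariant. Hence
\[
\int\frac{H\,\mathbb PR}{m}\dd v=\int H\,\frac{\mathbb PR}{M}\Big(\frac Mm-1\Big)\dd v=-\int\frac H{\sqrt m}\,\frac{\mathbb PR}M\,\frac{\e^2\omega}{\sqrt m}\dd v,
\]
and $\e^2\omega/\sqrt m\le\e\sqrt\omega$.
\end{proof}

The next lemma is a version, uniform in $\lambda$, of the Poisson estimates of \cite{GJ,YZW}. The integration by parts in (3) is the one used in the modulated energy method \cite{Bre,HK}.

\begin{lemma}\label{poi}
The following statements hold uniformly in $0\le\lambda\le1$.

\noindent$(1)$ If $n\ge c>0$ is bounded in $C^s$, then $(n-\lambda^2\Delta)^{-1}$ is bounded on $H^s$.

\noindent$(2)$ Let $s\ge3$, let $\Phi$ be bounded in $C^{s+1}$, and let $\|\varrho\|_{H^s}$ be small. Then $e^\Phi(e^\varphi-1)-\lambda^2\Delta\varphi=\varrho$ has a unique solution in $H^s$. With $n=e^{\Phi+\varphi}$ and $|\alpha|\le s$,
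\begin{equation}\label{ell}
\|\varphi\|_{H^s}+\|\partial^\alpha\varphi-(n-\lambda^2\Delta)^{-1}\partial^\alpha\varrho\|_{H^1}\lesssim\|\varrho\|_{H^s}.
\end{equation}

\noindent$(3)$ Let $n\ge c>0$ and $u$ be bounded in $W^{1,\infty}_{t,x}$. Suppose that $(n-\lambda^2\Delta)\psi=\varrho$ and $\partial_t\varrho+\dv(\varrho u+J)=\varsigma$. Then $0\le\int\psi\varrho\dd x\lesssim\|\varrho\|_{L^2}^2$ and
\begin{equation}\label{pe}
\Big|\int J\cdot\nabla\psi\dd x-\frac12\ddt\int\psi\varrho\dd x\Big|\lesssim\|\varrho\|_{L^2}\big(\|\varrho\|_{L^2}+\|\varsigma\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $(n-\lambda^2\Delta)\psi=\varrho$, then $\int\psi\varrho=\int(n\psi^2+\lambda^2|\nabla\psi|^2)\lesssim\|\varrho\|_{L^2}^2$. Differentiation and induction give (1).

In (2), the map $\varphi\mapsto(e^\Phi-\lambda^2\Delta)^{-1}[\varrho-e^\Phi(e^\varphi-1-\varphi)]$ is a contraction near $0$ in $H^s$. Uniqueness follows from the monotonicity of the exponential. If $\partial^\alpha=\partial^{\alpha'}\partial_i$, then
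\[
\partial^\alpha\varrho-(n-\lambda^2\Delta)\partial^\alpha\varphi=[\partial^{\alpha'},n]\partial_i\varphi+\partial^{\alpha'}\big((n-e^\Phi)\partial_i\Phi\big).
\]
The right side is $O(\|\varphi\|_{H^s})$ in $H^1$, so (1) gives \eqref{ell}. The case $\alpha=0$ is immediate.

For (3), we have
\[
\frac12\ddt\int\psi\varrho=\int\psi\,\partial_t\varrho-\frac12\int\psi^2\partial_tn=\int(\varrho u+J)\cdot\nabla\psi+\int\psi\varsigma-\frac12\int\psi^2\partial_tn .
\]
It remains to note that
\[
\int\varrho\,u\cdot\nabla\psi=-\frac12\int\dv(nu)\psi^2+\lambda^2\int\Big(\nabla u:\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\dv u\Big)=O(\|\varrho\|_{L^2}^2).\qedhere
\]
\end{proof}

\section{\texorpdfstring{Weighted $L^2_{x,v}$}{Weighted L2} Estimates for the Linearized Remainder Equation}
Let $0<\e\le\e_1$, $0\le\lambda\le1$, $T'\le T$, and $\cT=\partial_t+v\cdot\nabla_x+E(t,x)\cdot\nabla_v$. On $[0,T']$ we study
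\begin{equation}\label{lin}
\cT R-\nabla\psi\cdot\nabla_v(M+g)+\frac1\e\cL R=S+\frac H{\sqrt\e},\qquad(n-\lambda^2\Delta)\psi=\varrho:=\int R\dd v ,
\end{equation}
where $H$ is microscopic. With $\beta$ as in \eqref{beta}, we assume
\begin{equation}\label{hyp}
n>0,\qquad\|E\|_{L^\infty_tC^7_x}+\|n\|_{W^{1,\infty}_{t,x}}+\|1/n\|_{L^\infty}\le A,\qquad\|g(t)\|_9\le\delta_1\beta(t).
\end{equation}
Constants may depend on $A$, but not on $T'$ or on $\delta_1\le1$. Define $f=R/\sqrt m$ and
\begin{gather*}
\cD[R]=\frac1\e\|R^\perp\|_+^2+\|\jv R\|^2,\qquad\cZ[R](t)=\sup_{[0,t]}\|R\|^2+\int_0^t\cD[R],\\
\mathcal I(t)=\|R(0)\|^2+\Big(\int_0^t\|S\|\Big)^2+\int_0^t\|H\|_-^2 .
\end{gather*}
We consider solutions with $f\in C_tL^2$, $\jv f\in L^2_{t,x,v}$, $\nabla\psi\in L^2_{t,x}$ and $\mathcal I<\infty$. For these, $\cT f\in L^1_tL^2+\jv L^2_{t,x,v}$. As the field $(v,E)$ is Lipschitz, the computations below are justified by cutting off in $v$ and mollifying in $(x,v)$.

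We shall repeatedly use
\begin{equation}\label{pair}
\Big\|\int bf\dd v\Big\|_{H^{1/2}}\lesssim\|b\|_B[f],\qquad|\langle\nabla\psi\cdot b,f\rangle|\lesssim\|b\|_B\|\psi\|_{H^{1/2}}[f].
\end{equation}
The first bound follows by interpolation, since $f\mapsto\int bf\dd v$ maps $H^s_xH^{-2}_v$ to $H^s$ for $s=0,1$. The second follows from the first by duality.

\begin{proposition}\label{L2}
Under \eqref{hyp}, for $t\le T'$,
\begin{equation}\label{L2est}
\cZ[R](t)\lesssim\mathcal I(t)+(\delta_1+\sqrt\e)\int_0^t\beta\,\big(\|\psi\|_{H^{1/2}}^2+[f]^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We start from
\[
\frac12\ddt\iint\frac{\theta R^2}m=\iint\frac{\theta R\,\cT R}m+\frac12\iint\Big(\cT\theta-\theta\frac{\cT m}m\Big)\frac{R^2}m .
\]

\noindent{\bf Step 1. The weight.} Since $|\cT M|\lesssim\jv^3M$ and $\e^2\omega/m=1-M/m$,
\begin{equation}\label{Tm}
\frac{\cT m}m=-\vartheta'|v|^2-2\vartheta E\cdot v+O\Big(\jv^3\frac Mm\Big),\qquad
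\frac Mm\le\Big(\frac M{\e^2\omega}\Big)^{1/4}\lesssim\frac{e^{-c|v|^2}}{\sqrt\e}.
\end{equation}
We have $-\vartheta'\ge\vartheta_0(1+T)^{-2}$ and $|\cT\theta|\lesssim\jv$. In the cubic term we use $M/m\le1$ on $\mathbb PR$ and the second bound of \eqref{Tm} on $R^\perp$. This gives
\[
\iint\Big(\cT\theta-\theta\frac{\cT m}m\Big)\frac{R^2}m\le-c\|\jv R\|^2+C\|R\|^2+\frac C{\sqrt\e}\|R^\perp\|_+^2 .
\]

\noindent{\bf Step 2. Collisions.} By Lemmas~\ref{bil} and~\ref{coer},
\[
\iint\frac{\theta R}m\Big(\frac H{\sqrt\e}-\frac{\cL R}\e\Big)\le-\frac c\e\|R^\perp\|_+^2+C\|R^\perp\|_+\|R\|+C\|H\|_-\Big(\frac{\|R^\perp\|_+}{\sqrt\e}+\|R\|\Big).
\]

\noindent{\bf Step 3. The field.} Since $\theta\nabla_vM=-(v-u)(m-\e^2\omega)$,
\[
\iint\frac{\theta R}m\,\nabla\psi\cdot\nabla_v(M+g)=-\int J\cdot\nabla\psi+\langle\nabla\psi\cdot b,f\rangle ,
\]
where
\[
J=\int(v-u)R\dd v,\qquad b=\frac{\theta\nabla_vg+\e^2(v-u)\omega}{\sqrt m}.
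\]
By \eqref{sob} and $\e^2\omega/\sqrt m\le\e\sqrt\omega$, we have $\|b\|_B\lesssim\|g\|_9+\e\le(\delta_1+\sqrt\e)\beta$. Integrating \eqref{lin} in $v$ gives $\partial_t\varrho+\dv(\varrho u+J)=\int S\dd v$, so \eqref{pe} applies.

The energy $\mathcal E=\iint\theta R^2/m+\int\psi\varrho$ is equivalent to $\|R\|^2$. After decreasing $\e_1$, the three steps and \eqref{pair} yield
\[
\ddt\mathcal E+c\,\cD[R]\lesssim\|R\|^2+\|S\|\|R\|+\|H\|_-^2+(\delta_1+\sqrt\e)\beta\,\|\psi\|_{H^{1/2}}[f].
\]
Gr\"onwall's and Young's inequalities give \eqref{L2est}.
\end{proof}

\section{\texorpdfstring{$H^{1/2}_x$}{H1/2} Estimates for the Linearized Remainder Equation}
We now control the last term of \eqref{L2est}. The first lemma gains half a derivative on velocity averages, provided the potential has it.

\begin{lemma}\label{avg}
There is a self-adjoint operator $\cG$ on $L^2_{x,v}$ with $1\le\cG\le3$ and $\|\jv^a\cG f\|_{L^2}\lesssim\|\jv^af\|_{L^2}$ for $0\le a\le1$, such that $\cT f=\nabla\psi\cdot b+\Sigma$ implies
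\begin{equation}\label{avgest}
\ddt\langle\cG f,f\rangle+c[f]^2\le C\|f\|_{L^2}^2+C\|b\|_B^2\|\psi\|_{H^{1/2}}^2+2\langle\Sigma,\cG f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $(k,\eta)$ be dual to $(x,v)$, and let $\cG$ be the Fourier multiplier
\[
\cG(k,\eta)=2+\frac{k\cdot\eta}{\langle\eta\rangle\Lambda},\qquad\Lambda=(1+|k|^2+|\eta|^2)^{1/2}.
\]
As $\nabla_\eta\cG$ is bounded, so is the commutator of $\cG$ with $v$. The weighted bound follows for $a=1$, and then for $0\le a\le1$ by interpolation.

Free transport contributes $-\sum_k\int(k\cdot\nabla_\eta\cG)|\hat f|^2\dd\eta$ to the derivative of $\langle\cG f,f\rangle$. Using $|k|^2/\Lambda=\Lambda-\langle\eta\rangle^2/\Lambda\ge\langle k\rangle-\langle\eta\rangle$, we find
\[
k\cdot\nabla_\eta\cG=\frac{|k|^2\langle\eta\rangle^2-(k\cdot\eta)^2}{\langle\eta\rangle^3\Lambda}-\frac{(k\cdot\eta)^2}{\langle\eta\rangle\Lambda^3}
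\ge\frac{|k|^2}{\langle\eta\rangle^3\Lambda}-1\ge\frac{\langle k\rangle}{\langle\eta\rangle^3}-2 .
\]
The operator $E\cdot\nabla_v$ is skew-symmetric, so it contributes only through its commutator with $\cG$. This commutator has kernel $i\eta\cdot\hat E(k-l)\{\cG(k,\eta)-\cG(l,\eta)\}$. Since $|\nabla_k\cG|\le\langle\eta\rangle^{-1}$, its norm on $L^2$ is at most $\sum_l|l||\hat E(l)|\lesssim A$. Finally, \eqref{pair} and $[\cG f]\lesssim[f]$ bound the term containing $\psi$, and we apply Young's inequality.
\end{proof}

For $b=\nabla_vM/\sqrt m$ the coefficient of $\|\psi\|_{H^{1/2}}^2$ in \eqref{avgest} is not small, so $\psi$ needs a separate argument. Let $I=[t_0,t_0+r]\subset[0,T']$, and write $\tn{\cdot}_a$ for the norm of $L^2(I;H^a(\mathbb T^3))$. Define
\begin{equation}\label{K}
\mathcal K\psi=\int R^{(2)}\dd v,\qquad\text{where }\ \cT R^{(2)}=\nabla\psi\cdot\nabla_vM,\quad R^{(2)}(t_0)=0 .
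\end{equation}

\begin{lemma}\label{pen}
There is $r_0\in(0,1]$ such that, if $r\le r_0$, $\psi\in L^2(I;H^1)$ and $(n-\lambda^2\Delta)\psi=\varrho$, then
\begin{equation}\label{penest}
\tn\psi_{1/2}\lesssim\tn{\varrho-\mathcal K\psi}_{1/2}+\tn\psi_0 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. The operators $K_G$.} Following \cite{HKR}, set
\[
K_G\psi(t,x)=\int_{t_0}^t\!\int(\nabla\psi)(s,x-(t-s)w)\cdot G(t,s,x,w)\dd w\dd s .
\]
Let $\hat G(t,s,l,\xi)$ be the Fourier transform of $G$ in $(x,w)$. Then
\begin{equation}\label{KF}
\widehat{K_G\psi}(t,l)=\sum_k\int_{t_0}^tik\cdot\hat G\big(t,s,l-k,(t-s)k\big)\hat\psi(s,k)\dd s .
\end{equation}
Put $\Gamma_l(G)=\sup_{t,s,\xi}\langle\xi\rangle^2|\hat G(t,s,l,\xi)|$. We have $\int_0^\infty|k|\langle\tau k\rangle^{-2}\dd\tau\le\pi/2$ and $\langle l\rangle^{1/2}\le\langle k\rangle^{1/2}+|l-k|^{1/2}$. Young's inequality in $t$ and in $l$ therefore gives
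\begin{equation}\label{KG}
\tn{K_G\psi}_{1/2}\lesssim\sum_l\Gamma_l(G)\,\tn\psi_{1/2}+\sum_l|l|^{1/2}\Gamma_l(G)\,\tn\psi_0 .
\end{equation}

Next let $\chi(x)$ be smooth, and let $G=G(x,w)$ have derivatives up to order $6$ bounded by $Ce^{-c|w|^2}$. By \eqref{KF}, the $l$th Fourier coefficient of $\chi K_G\psi-K_G(\chi\psi)$ is
\[
i\sum_{k,p}\hat\chi(p)\int_{t_0}^t\Big\{k\cdot\hat G(l-k-p,\tau k)-(k+p)\cdot\hat G\big(l-k-p,\tau(k+p)\big)\Big\}\hat\psi(s,k)\dd s,
\]
where $\tau=t-s$. The gradient of $k\mapsto k\cdot\hat G(q,\tau k)$ is bounded by $\sup_\xi(|\hat G|+|\xi||\nabla_\xi\hat G|)\le C_G\langle q\rangle^{-4}$. The expression in braces is thus at most $C_G|p|\langle l-k-p\rangle^{-4}$, and
\begin{equation}\label{Kc}
\tn{\chi K_G\psi-K_G(\chi\psi)}_{1/2}\le C_{\chi,G}\,r\,\tn\psi_{1/2}.
\end{equation}

\noindent{\bf Step 2. Straightening the characteristics.} Let $(X,V)(s)$ be the characteristic of $\cT$ through $(x,v)$ at time $t$, lifted to $\mathbb R^6$. Then
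\[
V(s)=v-\int_s^tE(s',X(s'))\dd s',\qquad
w:=\frac{x-X(s)}{t-s}=v-\int_s^t\frac{s'-s}{t-s}E(s',X(s'))\dd s' .
\]
By \eqref{hyp}, the derivatives of $X$ in $(x,v)$ of orders $1$ to $7$ are bounded. Hence $V(s)-v$ and $w-v$ are $O(r)$ in $C^7_{x,v}$. For small $r$, the map $v\mapsto w$ is a diffeomorphism of $\mathbb R^3$ whose inverse differs from the identity by $O(r)$ in $C^7_{x,w}$. Duhamel's formula and this change of variables show that $\mathcal K=K_G$, with
\[
G=(\nabla_vM)\big(s,x-(t-s)w,V(s)\big)\,|\det\partial_wv| .
\]
Let $G^0(x,w)=\nabla_vM(t_0,x,w)$. The derivatives of $G-G^0$ in $(x,w)$ up to order $6$ are bounded by $Cre^{-c|w|^2}$. So $\Gamma_l(G-G^0)\lesssim r\langle l\rangle^{-4}$, and \eqref{KG} gives
\begin{equation}\label{K0}
\tn{(\mathcal K-K_{G^0})\psi}_{1/2}\lesssim r\,\tn\psi_{1/2}.
\end{equation}

\noindent{\bf Step 3. Frozen coefficients.} For a point $x_j\in\mathbb T^3$, let $(\rho_j,u_j,\theta_j,n_j)$ be the value of $(U,n)$ at $(t_0,x_j)$. Put $G_j(w)=G^0(x_j,w)$ and $\sigma_j=(n_j-\lambda^2\Delta)^{-1}$. We claim that
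\begin{equation}\label{fro}
\tn y_{1/2}\lesssim\tn{(1-\sigma_jK_{G_j})y}_{1/2}\qquad\text{for }y\in L^2(I;H^{1/2}).
\end{equation}
On the mode $k=0$, $K_{G_j}$ vanishes. On a mode $k\ne0$, it is the convolution in time with $-\rho_j\tau|k|^2e^{-i\tau k\cdot u_j-\theta_j\tau^2|k|^2/2}$. The Laplace symbol of $1-\sigma_jK_{G_j}$ at $z$ is therefore $1+\kappa\mathcal P(\zeta)$, where
\[
\mathcal P(\zeta)=\int_0^\infty se^{-s^2/2-\zeta s}\dd s,\qquad\zeta=\frac{z+ik\cdot u_j}{\sqrt{\theta_j}|k|},\qquad0<\kappa=\frac{\rho_j}{\theta_j(n_j+\lambda^2|k|^2)}\le C .
\]
For $\operatorname{Re}\zeta>0$, an integration by parts gives
\[
\mathcal P(\zeta)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{a^2e^{-a^2/2}}{\zeta^2+a^2}\dd a .
\]
This is positive if $\zeta$ is real, and nonreal otherwise. On the imaginary axis, $\operatorname{Im}\mathcal P(ia)=-\sqrt{\pi/2}\,ae^{-a^2/2}$ and $\mathcal P(0)=1$. So $1+\kappa\mathcal P$ has no zero with $\operatorname{Re}\zeta\ge0$ and $\kappa\ge0$; this is the Penrose stability of the Maxwellian \cite{Pen}.

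Since $\mathcal P\to0$ at infinity in the closed half-plane, compactness gives $|1+\kappa\mathcal P|\ge c$ for $0\le\kappa\le C$. By the Paley--Wiener theorem, $1-\sigma_jK_{G_j}$ has on each mode a causal inverse of norm at most $1/c$ on $L^2(t_0,\infty)$. Causality allows us to restrict to $I$, and \eqref{fro} follows.

\smallskip
\noindent{\bf Step 4. Localization.} Let $0<d<1$. Take a finite smooth partition of unity $\{\zeta_j\}$ with $\operatorname{supp}\zeta_j\subset B(x_j,d)$. Let $\tilde\zeta_j=\tilde\zeta((x-x_j)/d)$, where $\tilde\zeta\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Put $\psi_j=\zeta_j\psi$ and $G_j'=\tilde\zeta_j(G^0-G_j)$, so that
\[
\zeta_jK_{G^0}\psi=\zeta_jK_{G_j+G_j'}\psi .
\]
The $x$-support of $G'_j$ has volume $O(d^3)$, and its $x$-derivatives of order $a\le4$ are $O(d^{1-a})$. Hence $\Gamma_l(G_j')\lesssim d^4\langle dl\rangle^{-4}$ and $\sum_l\Gamma_l(G_j')\lesssim d$. By \eqref{KG}, \eqref{Kc} and \eqref{K0},
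\begin{equation}\label{loc1}
\tn{\zeta_j\varrho-K_{G_j}\psi_j}_{1/2}\le Cd\,\tn{\psi_j}_{1/2}+C_d\Xi,\qquad
\Xi:=\tn{\varrho-\mathcal K\psi}_{1/2}+r\tn\psi_{1/2}+\tn\psi_0 .
\end{equation}
The Poisson equation gives
\[
\psi_j-\sigma_j(\zeta_j\varrho)=\sigma_j\big((n_j-n)\tilde\zeta_j\psi_j\big)-\lambda^2\sigma_j\big(2\dv(\psi\nabla\zeta_j)-\psi\Delta\zeta_j\big).
\]
The symbol of $\sigma_j$ is bounded, and that of $\lambda^2\sigma_j$ is $O(\langle k\rangle^{-2})$. Also $\|ay\|_{H^{1/2}}\lesssim\|a\|_{L^\infty}\|y\|_{H^{1/2}}+\|\nabla a\|_{L^\infty}\|y\|_{L^2}$. Thus
\begin{equation}\label{loc2}
\tn{\psi_j-\sigma_j(\zeta_j\varrho)}_{1/2}\le C(d+r)\tn{\psi_j}_{1/2}+C_d\tn\psi_0 .
\end{equation}
Combining \eqref{fro}, \eqref{loc1} and \eqref{loc2}, we get $\tn{\psi_j}_{1/2}\le C(d+r)\tn{\psi_j}_{1/2}+C_d\Xi$. Fix $d$ so small that the first term is absorbed whenever $r\le d$, and sum over $j$. This gives $\tn\psi_{1/2}\le C_d\Xi$. For $r_0$ small, the term $r\tn\psi_{1/2}$ in $\Xi$ is absorbed as well.
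\end{proof}

\begin{proposition}\label{half}
Assume \eqref{hyp} with $\delta_1$ small, and put $\widetilde\cD=\cD[R]+\|H\|_-^2$. For every interval $I\subset[0,T']$ with $|I|\le r_0$, solutions of \eqref{lin} satisfy
\[
\int_I\big(\|\psi\|_{H^{1/2}}^2+[f]^2\big)\lesssim\mathcal B(I):=\sup_I\|R\|^2+\Big(\int_I\|S\|\Big)^2+\Big(1+\frac{|I|}\e\Big)\int_I\widetilde\cD .
\]
\end{proposition}

\begin{proof}
Let $\widetilde H=H-\e^{-1/2}\cL R$ and $\Theta=S+\e^{-1/2}\widetilde H$. By Lemma~\ref{bil}, $\|\widetilde H\|_-^2\lesssim\widetilde\cD$.

\smallskip
\noindent{\bf Step 1. Estimate of $\psi$.} With $R^{(2)}$ from \eqref{K}, put $f^{(1)}=\jv^2(R-R^{(2)})$. Then
\[
\cT f^{(1)}=\nabla\psi\cdot\jv^2\nabla_vg+\jv^2\Theta+\frac{2E\cdot v}{\jv^2}f^{(1)},\qquad f^{(1)}(t_0)=\jv^2R(t_0).
\]
Since $m\lesssim\omega$, we have $\|\jv^2\Theta\|_{L^2}\lesssim\|S\|+\e^{-1/2}\widetilde\cD^{1/2}$. Hence $(\int_I\|\jv^2\Theta\|_{L^2})^2\lesssim\mathcal B(I)$. Lemma~\ref{avg}, \eqref{sob} and Gr\"onwall's inequality give
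\[
\sup_I\|f^{(1)}\|_{L^2}^2+\int_I[f^{(1)}]^2\lesssim\mathcal B(I)+\delta_1^2\,\tn\psi_{1/2}^2 .
\]
Now $\varrho-\mathcal K\psi=\int\jv^{-2}f^{(1)}\dd v$ and $\jv^{-2}\in H^2(\mathbb R^3)$. By \eqref{pair}, \eqref{penest} and $\|\psi\|_{L^2}\lesssim\|R\|$,
\[
\tn\psi_{1/2}^2\lesssim\mathcal B(I)+\delta_1^2\,\tn\psi_{1/2}^2 .
\]
The last term is absorbed for small $\delta_1$.

\smallskip
\noindent{\bf Step 2. Estimate of $[f]$.} We have $\cT f=\nabla\psi\cdot b+\Sigma$, with
\[
b=\frac{\nabla_v(M+g)}{\sqrt m},\qquad\|b\|_B\lesssim1,\qquad\Sigma=\frac\Theta{\sqrt m}-\frac{\cT m}{2m}f .
\]
By \eqref{Tm}, $|\cT m/m|\lesssim\jv^2+\e^{-1/2}$. The weighted bound for $\cG$ with $a=\max\{\gamma,0\}/2$ gives
\[
\|\jv^{\gamma/2}\cG f\|_{L^2}\lesssim\|R\|+\|R^\perp\|_+\le\|R\|+(\e\widetilde\cD)^{1/2}.
\]
With $a=1$ it gives $\|\jv\cG f\|_{L^2}\lesssim\widetilde\cD^{1/2}$. Since also $\|R\|\le\widetilde\cD^{1/2}$,
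\[
|\langle\Sigma,\cG f\rangle|\lesssim\big(\|S\|+\e^{-1/2}\widetilde\cD^{1/2}\big)\|R\|+\widetilde\cD .
\]
The integral of the right side over $I$ is $O(\mathcal B(I))$. We conclude by \eqref{avgest} and Step~1.
\end{proof}

\begin{proposition}\label{stab}
There are $\delta_1,\e_2>0$, depending on $A$, such that under \eqref{hyp}, for $0<\e\le\e_2$ and $0\le\lambda\le1$, solutions of \eqref{lin} satisfy
\[
\cZ[R](t)\lesssim\|R(0)\|^2+\Big(\int_0^t\|S\|\Big)^2+\int_0^t\|H\|_-^2,\qquad0\le t\le T'.
\]
\end{proposition}

\begin{proof}
Let $\sqrt\e\le r_0$. Define
\[
t_0=0,\qquad t_{j+1}=t_j+\min\{\e+t_j,\sqrt\e\},\qquad I_j=[t_j,t_{j+1}]\cap[0,t],
\]
keeping only the indices with $t_j<t$. Then $\beta(t_j)|I_j|\le2\e$.

As long as $\e+t_j<\sqrt\e$, we have $\e+t_j=2^j\e$ and $\beta(t_j)\le2^{1-j}$. There are at most $1+T/\sqrt\e$ remaining indices, and for them $\beta(t_j)\le2\sqrt\e$. Hence $\sum_j\beta(t_j)\lesssim1$. As $\beta$ is decreasing, Proposition~\ref{half} gives
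\[
\int_0^t\beta\,\big(\|\psi\|_{H^{1/2}}^2+[f]^2\big)\lesssim\sum_j\beta(t_j)\mathcal B(I_j)\lesssim\cZ[R](t)+\mathcal I(t).
\]
Insert this in \eqref{L2est} and take $\delta_1+\sqrt{\e_2}$ small.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[\bf Proof of Theorem~\ref{t1}: existence and estimates]
{\bf Step 1. The a priori assumption.} First let $\lambda>0$. Let $F$ be the local solution of Lemma~\ref{lwp}, and define $R$ by \eqref{exp}. By Lemma~\ref{layer}, $\|R(0)\|_N\lesssim\e$. Suppose that
\begin{equation}\label{pri}
\sup_{0\le t\le T'}\|R(t)\|_N\le\e^{3/4}
\end{equation}
for some $T'\le T$.

We have $\|U^\lambda(t)-U^\lambda(0)\|_{C^{N+9}}\lesssim t$. Hence \eqref{comp} and Lemma~\ref{layer} give
\begin{equation}\label{he}
\|h^\e(t)\|_{N+9}\lesssim\delta\langle t/\e\rangle^{-3},\qquad\|M(t)-M^\ini\|_{N+9}\lesssim t\langle t/\e\rangle .
\end{equation}
With $g=F-M=h^\e+\widetilde R$ and $\delta_2=\delta_0+\e_0^{1/4}$, it follows that
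\begin{equation}\label{gs}
\|g\|_N+\|h^\e\|_{N+9}+\|\widetilde R\|_N\lesssim\delta_2\beta .
\end{equation}
By \eqref{ell}, $\|\varphi\|_{H^N}\lesssim\|R\|_N$. Put $E=-\nabla\phi$ and $n=e^\phi$. Since $(n-\lambda^2\Delta)\partial_t\phi=-\dv\int vF\dd v$, Lemma~\ref{poi} bounds $\partial_t\phi$ in $H^2$. So $E$ and $n$ satisfy \eqref{hyp} with a fixed $A$. For this we have only used that $\|F-M\|_{10}$ is small. By \eqref{gs}, the rest of \eqref{hyp} holds if $\delta_2$ is small.

\smallskip
\noindent{\bf Step 2. The source terms.} By \eqref{hardy}, \eqref{he} and Lemma~\ref{layer}, $\|S^*\|_N\lesssim\e+\langle t/\e\rangle^{-3}$. By \eqref{Q1}, \eqref{Q2}, \eqref{he} and \eqref{gs},
\[
\sqrt\e\,\|H^*\|_{N,-}\lesssim\e\langle t/\e\rangle^{-1}+\delta_2\beta\,\big(\e+\|R\|_{N,+}\big).
\]
Since $\int_0^T\beta^2\lesssim\e$, we obtain
\begin{equation}\label{src}
\int_0^t\|S^*\|_N\lesssim\e,\qquad\int_0^t\|H^*\|_{N,-}^2\lesssim\e^2+\delta_2^2\int_0^t\frac{\beta^2}\e\|R\|_{N,+}^2 .
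\end{equation}

\noindent{\bf Step 3. Modified derivatives.} Write $\mathbb PR=\sum_ja_j\chi_j$ with $a_j=\int p_jR\dd v$. For $|\alpha|\le N$, define
\begin{equation}\label{Ra}
R_\alpha=\sum_j(\partial^\alpha a_j)\chi_j+\partial^\alpha R^\perp=\partial^\alpha R-\Pi_\alpha,\qquad
\Pi_\alpha=\sum_j\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}\partial^{\alpha'}a_j\,\partial^{\alpha-\alpha'}\chi_j .
\end{equation}
Since $\partial^\alpha R^\perp$ is microscopic, $R_\alpha^\perp=\partial^\alpha R^\perp$ and $\int p_jR_\alpha\dd v=\partial^\alpha a_j$. Consequently
\begin{equation}\label{eqv}
\|R\|_N^2\sim\sum_{|\alpha|\le N}\|R_\alpha\|^2,\qquad\|R\|_{N,+}^2\lesssim\|R\|_N^2+\e\sum_{|\alpha|\le N}\cD[R_\alpha].
\end{equation}
Let $\psi_\alpha=(n-\lambda^2\Delta)^{-1}\partial^\alpha a_0$. Apply $\partial^\alpha$ to \eqref{rem}, using $\cL R=\cL R^\perp$. Then $(R_\alpha,\psi_\alpha)$ solves \eqref{lin} with
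\begin{align*}
H_\alpha&=\partial^\alpha H^*+\frac2{\sqrt\e}\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}Q(\partial^{\alpha-\alpha'}M,R_{\alpha'}^\perp),\\
S_\alpha&=\partial^\alpha S^*-[\partial^\alpha,\cT_0]R+\mathcal C_\alpha-\cT\Pi_\alpha,\\
\mathcal C_\alpha&=\partial^\alpha(\nabla\varphi\cdot\nabla_vF)-\nabla\psi_\alpha\cdot\nabla_vF-\nabla\varphi\cdot\nabla_v\partial^\alpha R .
\end{align*}
The qualitative assumptions of Section~3 hold by Lemma~\ref{lwp} and because $\lambda>0$. The term $H_\alpha$ is microscopic, and \eqref{Q0} gives
\begin{equation}\label{Ha}
\|H_\alpha\|_-^2\lesssim\|H^*\|_{N,-}^2+\sum_{\alpha'<\alpha}\cD[R_{\alpha'}].
\end{equation}
We claim that
\begin{equation}\label{Sa}
\|S_\alpha\|\lesssim\|S^*\|_N+\|R\|_N .
\end{equation}
The commutator $[\partial^\alpha,\cT_0]$ has order at most $|\alpha|$ and bounded coefficients, so it is acceptable. The term $\mathcal C_0$ contains only first derivatives and is $O(\|R\|_N)$. For $\alpha\ne0$,
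\[
\mathcal C_\alpha=\nabla(\partial^\alpha\varphi-\psi_\alpha)\cdot\nabla_vF+\nabla\varphi\cdot\nabla_v\partial^\alpha(F-R)+\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}\nabla\partial^{\alpha'}\varphi\cdot\nabla_v\partial^{\alpha-\alpha'}F .
\]
The first term vanishes if $\alpha$ contains a $v$-derivative, and is otherwise $O(\|R\|_N)$ by \eqref{ell} and \eqref{sob}. For the second we use $\|F-R\|_{N+1}\lesssim1$. In the sum, if $|\alpha'|\le N-3$, we place $\nabla\partial^{\alpha'}\varphi$ in $L^\infty$. If not, at most three derivatives fall on $F$, and we use the first bound of \eqref{sob}. In both cases the product is $O(\|\varphi\|_{H^N}\|F\|_N)=O(\|R\|_N)$.

Finally, $\Pi_\alpha$ contains at most $N-1$ derivatives of $a$, so $\|\cT\Pi_\alpha\|\lesssim\|a\|_{H^N}+\|\partial_ta\|_{H^{N-1}}$. The moments of \eqref{rem} contain no collision term:
\[
\partial_ta_j=-\dv\int vp_jR-\nabla\Phi\cdot\int R\,\nabla_vp_j-\nabla\varphi\cdot\int F\,\nabla_vp_j+\int p_jS^* .
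\]
Hence $\|\partial_ta\|_{H^{N-1}}\lesssim\|R\|_N+\|S^*\|_N$, which proves \eqref{Sa}.

\smallskip
\noindent{\bf Step 4. Closing the estimate.} Let $\cZ_N=\sum_{|\alpha|\le N}\cZ[R_\alpha]$. By \eqref{eqv}, $\beta\le2$ and $\int_0^T\beta^2\lesssim\e$, the last integral in \eqref{src} is $O(\cZ_N(t))$. Proposition~\ref{stab}, \eqref{Ha} and \eqref{Sa} then give
\[
\cZ[R_\alpha](t)\lesssim\e^2+\int_0^t\cZ_N+\delta_2^2\cZ_N(t)+\sum_{\alpha'<\alpha}\cZ[R_{\alpha'}](t).
\]
Induction on $|\alpha|$ removes the last sum. Summing over $\alpha$, taking $\delta_2$ small and applying Gr\"onwall's inequality, we find $\cZ_N(T')\le C\e^2$, with $C$ independent of $T'$.

For small $\e_0$ this improves \eqref{pri}. It also keeps $\int F\dd v=\rho^\lambda+a_0$ away from zero. By continuity and Lemma~\ref{lwp}, the solution exists on $[0,T]$, is unique, and satisfies \eqref{main1}.

\smallskip
\noindent{\bf Step 5. The case $\lambda=0$.} Write $m^\lambda=M^\lambda+\e^2\omega$. By Lemma~\ref{fluid} and \eqref{comp},
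\begin{equation}\label{ml}
m^\lambda\lesssim m^0\quad\text{and}\quad\|M^\lambda-M^0\|_{H^N(1/m^0)}\lesssim\lambda^2\qquad\text{if }\lambda^2\le\e .
\end{equation}
Fix $\e$ and let $\lambda\to0$. The functions $F^{\e,\lambda}$ are bounded in $L^\infty_tX^N$, and by \eqref{vpb} they are uniformly Lipschitz in time with values in $X^0$. The embedding $X^N\subset X^{N-1}$ is compact, by Rellich's theorem and the Gaussian version of \eqref{hardy}. So a subsequence converges in $C([0,T];X^{N-1})$.

As $\phi^{\e,\lambda}$ is bounded in $H^N$, we have $\lambda^2\Delta\phi^{\e,\lambda}\to0$ in $H^{N-2}$. The limit is therefore a nonnegative solution of \eqref{vb}. By \eqref{ml} and weak lower semicontinuity it satisfies \eqref{main1}, and so it is regular.

Finally, \eqref{main2} follows from \eqref{main1} and Lemmas~\ref{fluid} and~\ref{layer}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2} and of uniqueness for $\lambda=0$]
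The layer $h$ does not depend on $\lambda$. If $\lambda^2\ge\e$, the estimate therefore follows from \eqref{main1} and Lemma~\ref{fluid}.

Let $\lambda^2\le\e$, and take $M=M^0$, $m=m^0$. Write $F=F^{\e,\lambda}$, let $\bar F$ be the solution constructed in Step~5, and let $\phi,\bar\phi$ be their potentials. By \eqref{main1}, \eqref{he} and \eqref{ml},
\begin{equation}\label{two}
\|F-M\|_{10}+\|\bar F-M\|_{10}\lesssim\delta_2\beta .
\end{equation}
Put $D=F-\bar F$, $E=-\nabla\phi$, $n=\int_0^1e^{a\phi+(1-a)\bar\phi}\dd a$, and $\psi=(n-\lambda^2\Delta)^{-1}\int D\dd v$. Subtracting the two Poisson equations gives
\[
\phi-\bar\phi-\psi=\lambda^2(n-\lambda^2\Delta)^{-1}\Delta\bar\phi=O(\lambda^2)\quad\text{in }H^1 .
\]
The pair $(D,\psi)$ solves \eqref{lin} with
\[
g=\bar F-M,\qquad S=\nabla(\phi-\bar\phi-\psi)\cdot\nabla_v\bar F,\qquad H=\e^{-1/2}Q(F+\bar F-2M,D).
\]
As in Step~1, \eqref{hyp} holds, and $\|S\|\lesssim\lambda^2$. By \eqref{Q1} and \eqref{two},
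\[
\int_0^t\|H\|_-^2\lesssim\delta_2^2\int_0^t\frac{\beta^2}\e\big(\|D\|^2+\e\cD[D]\big)\lesssim\delta_2^2\,\cZ[D](t).
\]
Since $D(0)=0$, Proposition~\ref{stab} gives $\cZ[D](T)\lesssim\lambda^4$ when $\delta_2$ is small. This proves Theorem~\ref{t2}.

Now let $F$ be any regular solution of \eqref{vb} with datum $F^\ini$. Let $t_*$ be the largest time up to which $F=\bar F$, and suppose $t_*<T$. As $t\downarrow t_*$, the difference $D$ stays bounded in $\|\cdot\|_N$, and by the equation it tends to zero locally in $L^2$. Interpolation and \eqref{hardy} give $\|D(t)\|_{10}\to0$. So \eqref{two} and \eqref{hyp} hold on some $[0,T']$ with $T'>t_*$. The argument above, with $\lambda=0$, gives $D=0$ there. This is a contradiction, and the proof of Theorem~\ref{t1} is complete.
\end{proof}

\appendix
\section{Estimates on the Terms of the Expansion}
The first lemma is the quasineutral limit for the fluid, in the spirit of \cite{CG}. We include a proof for the non-isentropic system.

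\begin{lemma}\label{fluid}
Let $s=N+30$. For small $\lambda$, the system \eqref{ep} has a solution on $[0,T]$ with $U^\lambda(0)=U^0(0)$. It takes values in $\mathcal U$, is bounded in $C_tH^s\cap C^1_tH^{s-1}$ uniformly in $\lambda$, and satisfies
\[
\sup_{0\le t\le T}\big\{\|U^\lambda-U^0\|_{H^s}+\|\Phi^\lambda-\log\rho^0\|_{H^s}\big\}\lesssim\lambda^2 .
\]
\end{lemma}

\begin{proof}
Write the evolution equations as $\partial_tU+\sum_iA_i(U)\partial_iU+(0,\nabla\Phi,0)=0$. The matrix $A_0=\operatorname{diag}(\theta/\rho,\rho\,\mathbb I,3\rho/2\theta)$ symmetrizes the $A_i$. For $\lambda>0$ the force is a semilinear term, so there is a local $H^s$ solution.

Put $W=U^\lambda-U^0=(W_\rho,W_u,W_\theta)$, $\varphi=\Phi^\lambda-\Phi^0$ and $\Xi=\|W\|_{H^s}+\lambda^2$. Assume $\|W\|_{H^s}\le\lambda$. We have
\[
\rho^0(e^\varphi-1)-\lambda^2\Delta\varphi=W_\rho+\lambda^2\Delta\Phi^0 .
\]
Let $n=e^{\Phi^\lambda}$ and $\psi_\alpha=(n-\lambda^2\Delta)^{-1}\partial^\alpha W_\rho$ for $|\alpha|\le s$. Lemma~\ref{poi} gives $\|\varphi\|_{H^s}+\|\partial^\alpha\varphi-\psi_\alpha\|_{H^1}\lesssim\Xi$. It also bounds $\partial_tn$, because $(n-\lambda^2\Delta)\partial_t\Phi^\lambda=-\dv(\rho^\lambda u^\lambda)$. The standard commutator estimate yields
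\[
\partial_t\partial^\alpha W+\sum_iA_i(U^\lambda)\partial_i\partial^\alpha W+(0,\nabla\psi_\alpha,0)=O(\Xi)\quad\text{in }L^2 .
\]
The first component has the form required in Lemma~\ref{poi}(3), with $J=\rho^\lambda\partial^\alpha W_u$ and $\varsigma=O(\Xi)$. Multiplying by $A_0(U^\lambda)\partial^\alpha W$ and using \eqref{pe}, we get
\[
\ddt\int\big(A_0\,\partial^\alpha W\cdot\partial^\alpha W+\psi_\alpha\,\partial^\alpha W_\rho\big)\dd x\lesssim\Xi^2 .
\]
Gr\"onwall's inequality gives $\|W\|_{H^s}\lesssim\lambda^2$, and a continuity argument finishes the proof.
\end{proof}

\begin{lemma}\label{layer}
Under \eqref{data} with $\delta_0$ small, the equations \eqref{coef} have microscopic solutions satisfying
\[
\|h(\tau)\|_{H^{N+9}(1/M^\ini)}\lesssim\delta\langle\tau\rangle^{-4},\qquad\|F_1\|_{N+1}+\|\cT_0F_1\|_N\lesssim1 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1. The linear problem.} In Steps 1 and 2 we take $M=m=M^\ini$. Consider $\partial_\tau h+\cL h=H$, with $h(0)$ and $H$ microscopic. The operator $\cL$ is self-adjoint and nonnegative in $L^2(1/M)$. With Lemma~\ref{coer}, this gives a microscopic solution such that
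\begin{equation}\label{lh}
\sup_\tau\|h\|^2+\int_0^\infty\|h\|_+^2\lesssim\|h(0)\|^2+\int_0^\infty\|H\|_-^2 .
\end{equation}
By Lemma~\ref{coer}, the same a priori bound holds with the weight $m_1=M+\e_1^2\omega(0)$. In particular, microscopic solutions are unique in that larger class.

Suppose that the first derivatives of $h(0)$ and $H$ also make the right side of \eqref{lh} finite. A difference quotient $D_zh$ in $(x,v)$, $|z|\le1$, is microscopic and solves the equation with source $D_zH+2Q(D_zM,h(\cdot+z))$. Since $M(\cdot+z)\lesssim m_1$, it is bounded in the $m_1$ norms by \eqref{Q0}. Thus $\partial h$ exists and solves the equation with source $\partial H+2Q(\partial M,h)$. By uniqueness, it coincides with the solution that satisfies \eqref{lh} with the weight $M$.

Iterating, we may differentiate as often as the data allow. For $s\le N+21$ and a small $\kappa>0$, put $\mathcal E_s=\sum_{|\alpha|\le s}\kappa^{|\alpha|}\|\partial^\alpha h\|^2$. The Leibniz rule, \eqref{Q0} and \eqref{co} give
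\begin{equation}\label{Es}
\mathcal E_s'+c\|h\|_{s,+}^2\le C\|H\|_{s,-}^2 .
\end{equation}

\noindent{\bf Step 2. The layer.} Use \eqref{Es} and \eqref{Q2} with $s=N+21$. The contraction principle, in the norm whose square is $\sup_\tau\|h\|_s^2+\int_0^\infty\|h\|_{s,+}^2$, gives a global solution with $H=Q(h,h)$ and $\|h\|_{N+21}\lesssim\delta$.

For $s=N+9$, \eqref{Es} then becomes $\mathcal E_s'\le-c\|h\|_{s,+}^2$. By H\"older's inequality, $\gamma>-3$ and \eqref{hardy},
\[
\|\partial^\alpha h\|\le\|\jv^{-3/2}\partial^\alpha h\|^{8/9}\|\jv^{12}\partial^\alpha h\|^{1/9}\lesssim\|h\|_{s,+}^{8/9}\,\delta^{1/9},\qquad|\alpha|\le s .
\]
If $\delta>0$, it follows that $\mathcal E_s'\le-c\,\delta^{-1/4}\mathcal E_s^{9/8}$, and so $\mathcal E_s\lesssim\delta^2\langle\tau\rangle^{-8}$. If $\delta=0$, then $h=0$.

\smallskip
\noindent{\bf Step 3. The corrector.} Now $M=M^\lambda$. Put
\[
\xi=\frac{v-u}{\sqrt\theta},\qquad\mathsf A=\xi\otimes\xi-\frac{|\xi|^2}3\mathbb I,\qquad\mathsf B=\frac{|\xi|^2-5}2\,\xi .
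\]
The equations \eqref{ep} give $\cT_0M=M(\mathsf A:\nabla u+\mathsf B\cdot\nabla\theta/\sqrt\theta)$.

Let $\mu=M_{(1,0,1)}$ and $\cL_\mu=-2Q(\mu,\cdot)$. The functions $\mathsf A\mu$ and $\mathsf B\mu$ are microscopic. The argument of Steps 1 and 2, for $\mu$ and with $H=0$, applies with every $s$. It shows that
\[
(\widetilde{\mathsf A},\widetilde{\mathsf B})=\int_0^\infty e^{-\tau\cL_\mu}(\mathsf A\mu,\mathsf B\mu)\dd\tau
\]
converges in every $H^s(1/\mu)$. By \eqref{hardy}, it does so with arbitrary polynomial weights. By translation and scaling,
\[
F_1=-\theta^{-(3+\gamma)/2}\big(\widetilde{\mathsf A}(\xi):\nabla u+\widetilde{\mathsf B}(\xi)\cdot\nabla\theta/\sqrt\theta\big)
\]
is microscopic and solves $\cL F_1=-\cT_0M$. The stated bounds follow from Lemma~\ref{fluid} and $m\ge M$.
\end{proof}

\section{Other Preliminary Lemmas}

\begin{lemma}\label{grad}
For $U\in\mathcal U$, write $Lf=M^{-1/2}\cL(\sqrt Mf)=\nu f-\int k(v,w)f(w)\dd w$, where $\nu\sim\jv^\gamma$ is the collision frequency. Then
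\begin{equation}\label{gap}
\int f\,Lf\dd v\ge c\int\jv^\gamma f^2\dd v-C\sum_j\Big|\int p_j\sqrt Mf\dd v\Big|^2 .
\end{equation}
For every $0<a<1$ there are $c,C>0$ such that
\begin{equation}\label{ker}
|k(v,w)|\le C\jv^{\gamma-1}|v-w|^{\frac{\gamma-3}2}\exp\Big\{-c|v-w|^2-\frac a{4\theta}\big||v|^2-|w|^2\big|\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{gap} follows from the classical estimate $\int fLf\ge c\int\nu|f-\pi f|^2$, where $\pi$ is the orthogonal projection onto $\ker L$. See \cite{Grad} for $\gamma\ge0$ and \cite{Guo} for $\gamma<0$.

For \eqref{ker}, first let $M=\mu$. Put $z=w-v$, and split $\zeta=(v+w)/2$ into its components $\zeta_\parallel$ along $z$ and $\zeta_\perp$ across $z$. Grad's representation \cite{Grad,Guo} and $b_0(y)\le C|y|$ give
\[
|k|\lesssim|z|^\gamma e^{-\frac{|z|^2}8-\frac{|\zeta|^2}2}+\frac1{|z|}e^{-\frac{|z|^2}8-\frac{|\zeta_\parallel|^2}2}\int_{z^\perp}e^{-\frac{|y+\zeta_\perp|^2}2}(|z|^2+|y|^2)^{\frac{\gamma-1}2}\dd y .
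\]
The part $|y|\ge\langle\zeta_\perp\rangle/4$ of the integral is $O(\langle\zeta_\perp\rangle^{\gamma-1})$. On the rest, the Gaussian is $O(e^{-c|\zeta_\perp|^2})$, and we use $|z|^2+|y|^2\ge|z||y|$ and $(1-\gamma)/2<2$. The integral is thus at most $C\langle\zeta_\perp\rangle^{\gamma-1}(1+|z|^{(\gamma-1)/2})$. Moreover,
\[
\jv\lesssim\langle\zeta_\perp\rangle\langle\zeta_\parallel\rangle\langle z\rangle,\qquad
\frac{|z|^2}8+\frac{|\zeta_\parallel|^2}2\ge\frac{|z||\zeta_\parallel|}2=\frac14\big||v|^2-|w|^2\big| .
\]
We use the last inequality on the fraction $a$ of the exponent. The remaining fraction absorbs the powers of $\langle\zeta_\parallel\rangle$ and $\langle z\rangle$.

The general case follows by translation and scaling. Indeed, $|v-u|^2-|w-u|^2$ differs from $|v|^2-|w|^2$ by $O(|z|)$, which is absorbed by $e^{-c|z|^2}$.
\end{proof}

\begin{lemma}\label{lwp}
Fix $\e,\lambda>0$ and $t_0\in[0,T)$. Let $0\le F(t_0)\in H^N(1/\omega(t_0))$ satisfy $\int F(t_0)\dd v\ge c_0>0$. Then \eqref{vpb} has a unique regular solution on $[t_0,t_0+\tau]$, where $\tau>0$ depends only on $\e,\lambda,c_0,T$ and the norm of the datum. For $|\alpha|\le N$, we have $\partial^\alpha F/\sqrt\omega\in C_tL^2$ and $\jv\partial^\alpha F/\sqrt\omega\in L^2_{t,x,v}$.
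\end{lemma}

\begin{proof}
Here constants may depend on $\e$ and $\lambda$, and we use the weight $\omega$ in place of $m$. Lemmas~\ref{wt} and~\ref{bil} apply, since $m\sim\omega$ for $\e=1$.

For a positive density $\rho\in H^N$, the constants $\log\min\rho$ and $\log\max\rho$ are a subsolution and a supersolution of the Poisson equation. Hence it has a solution $\phi\in H^{N+2}$. The map $\rho\mapsto\phi$ is Lipschitz from $L^2$ to $H^2$ on sets of densities bounded above and below.

Write $Q(F,F)=Q^+(F,F)-\nu[F]F$, and iterate from $F^0=F(t_0)$ by
\[
\big(\partial_t+v\cdot\nabla_x-\nabla\phi^j\cdot\nabla_v+\e^{-1}\nu[F^j]\big)F^{j+1}=\e^{-1}Q^+(F^j,F^j),\qquad F^{j+1}(t_0)=F(t_0).
\]
This scheme preserves nonnegativity. On $[t_0,t_0+\tau]$, with $\tau\le1$, put
\[
\mathcal N(F)=\sup_t\|F\|_N^2+\sum_{|\alpha|\le N}\int\|\jv\partial^\alpha F\|^2\dd t .
\]
Since $-\vartheta'\ge c$, we have $\mathcal N(F^0)\le C\|F(t_0)\|_N^2$, and the $H^N$ energy estimate for $F^{j+1}$ controls $\mathcal N(F^{j+1})$.

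By \eqref{Q2} and $\gamma\le1$, the force and collision terms put at most a factor $\jv^{1/2}$ on each of two functions. Also $\int\|\jv^{1/2}\partial^\alpha F\|^2\dd t\le\sqrt\tau\,\mathcal N(F)$. Hence
\[
\mathcal N(F^{j+1})\le C\|F(t_0)\|_N^2+\sqrt\tau\,C\big(\mathcal N(F^j)\big)\big(1+\mathcal N(F^{j+1})\big).
\]
For small $\tau$ the iterates are bounded. Their densities stay above $c_0/2$, because their time derivatives are bounded.

The same estimate without derivatives, with \eqref{Q1} in place of \eqref{Q2}, shows that differences of iterates contract. It also gives uniqueness. Continuity in time follows from the transport equation for $\partial^\alpha F/\sqrt\omega$, whose right side lies in $\jv L^2_{t,x,v}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} D. Ars\'enio and N. Lerner, \emph{An energy method for averaging lemmas}, arXiv:2006.16058.
\bibitem{Bre} Y. Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000), 737--754.
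\bibitem{Caf} R. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980), 651--666.
\bibitem{CG} S. Cordier and E. Grenier, \emph{Quasineutral limit of an Euler--Poisson system arising from plasma physics}, Comm. Partial Differential Equations 25 (2000), 1099--1113.
\bibitem{DYY} R. Duan, D. Yang and H. Yu, \emph{Global quasineutral Euler limit for the Vlasov--Poisson--Landau system with rarefaction waves}, arXiv:2212.07654.
\bibitem{DYY2} R. Duan, D. Yang and H. Yu, \emph{KdV limit for the Vlasov--Poisson--Landau system}, arXiv:2308.08863.
\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, \emph{The Vlasov--Poisson--Boltzmann system for soft potentials}, Math. Models Methods Appl. Sci. 23 (2013), 979--1028.
\bibitem{Grad} H. Grad, \emph{Asymptotic theory of the Boltzmann equation II}, in Rarefied Gas Dynamics, Vol.~I, Academic Press, 1963, 26--59.
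\bibitem{Guo} Y. Guo, \emph{Classical solutions to the Boltzmann equation for molecules with an angular cutoff}, Arch. Ration. Mech. Anal. 169 (2003), 305--353.
\bibitem{GJ} Y. Guo and J. Jang, \emph{Global Hilbert expansion for the Vlasov--Poisson--Boltzmann system}, Comm. Math. Phys. 299 (2010), 469--501.
\bibitem{HK} D. Han-Kwan, \emph{Quasineutral limit of the Vlasov--Poisson system with massless electrons}, Comm. Partial Differential Equations 36 (2011), 1385--1425.
\bibitem{HKH} D. Han-Kwan and M. Hauray, \emph{Stability issues in the quasineutral limit of the one-dimensional Vlasov--Poisson equation}, Comm. Math. Phys. 334 (2015), 1101--1152.
\bibitem{HKN} D. Han-Kwan and T. Nguyen, \emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221 (2016), 1317--1344.
\bibitem{HKR} D. Han-Kwan and F. Rousset, \emph{Quasineutral limit for Vlasov--Poisson with Penrose stable data}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1445--1495.
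\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, \emph{Commutator method for averaging lemmas}, arXiv:2003.05047.
\bibitem{Lac} M. Lachowicz, \emph{On the initial layer and the existence theorem for the nonlinear Boltzmann equation}, Math. Methods Appl. Sci. 9 (1987), 342--366.
\bibitem{LW23} F. Li and Y. Wang, \emph{Global Euler--Poisson limit to the Vlasov--Poisson--Boltzmann system with soft potential}, SIAM J. Math. Anal. 55 (2023).
\bibitem{LW26} F. Li and Y. Wang, \emph{Global Hilbert expansion for the ionic Vlasov--Poisson--Boltzmann system}, arXiv:2601.02006.
\bibitem{LZ} Q. Li and X. Zhang, \emph{Combined quasi-neutral and zero-relaxation limit of Vlasov--Poisson--Fokker--Planck system}, arXiv:2611.29221.
\bibitem{Pen} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.
\bibitem{YZW} Q. Ye, F. Zhou and W. Wu, \emph{Global compressible Euler--Poisson limit of the ionic Vlasov--Poisson--Boltzmann system for all cutoff potentials}, arXiv:2601.08409.
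\end{thebibliography}
\end{document}
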